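\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The loops of Fatou's web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou proved that the escaping set of Fatou's function $f(z)=z+1+e^{-z}$ is a spider's web. We show that it is path-connected and that its loops can be taken to be rectifiable Jordan curves. We also find the exact rate of escape on such a web: there is a spider's web on which $|f^n|\ge a_n$ for all $n$ if and only if $a_n\le n-\log^*n+O(1)$, where $\log^*$ is the iterated logarithm. A general criterion gives webs of Jordan curves for $z+\lambda+p(e^{-z})$, for every non-constant polynomial $p$ vanishing at $0$ and $\re\lambda>0$, and it answers two questions of Rempe on the Eremenko--Lyubich class.
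\end{abstract}

\maketitle

\section{Introduction}

For a transcendental entire function $f$ we write $f^n$ for the $n$th iterate, $F(f)$ for the \textit{Fatou set} and $J(f)$ for the \textit{Julia set}. The \textit{escaping set} is
$$I(f)=\{z\in\C: f^n(z)\to\infty\},$$
and the \textit{fast escaping set} is
$$A(f)=\{z: \text{for some }\ell\ge0,\ |f^{n+\ell}(z)|\ge M^n(t_0)\text{ for all }n\in\mathbb N\}.$$
Here $M(t)=\max_{|z|=t}|f(z)|$, and $t_0$ is such that $M(t)>t$ for $t\ge t_0$. The set $S(f)$ of \textit{singular values} is the closure of the set of finite critical and asymptotic values, and $f$ is in the \textit{Eremenko--Lyubich class} $\B$ if $S(f)$ is bounded. See \cite{BR} for a survey. The following notion is due to Rippon and Stallard \cite{RS}.

\begin{dfn}
A connected set $E$ is a \textit{spider's web} if $\C$ is the union of an increasing sequence of bounded simply connected domains $G_n$ whose boundaries lie in $E$. We call the sets $\partial G_n$ \textit{loops}, and we say that $E$ has \textit{Jordan loops} if they can be chosen to be Jordan curves.
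\end{dfn}

Evdoridou \cite{Ev} proved that $I(f)$ is a spider's web for Fatou's function $f(z)=z+1+e^{-z}$. Evdoridou and Rempe-Gillen \cite{ER} then showed that the smaller set $F(f)\cup A(f)$ is one, and Lipham \cite{Li} showed that its complement is zero-dimensional. The loops obtained in these papers are boundaries of domains, about which no regularity is proved. Our first result is the following.

\begin{theorem}\label{main}
For $f(z)=z+1+e^{-z}$, the set $I(f)$ is a path-connected spider's web with rectifiable Jordan loops.
\end{theorem}

This follows from a sharp quantitative statement. For a positive sequence $a_n\to\infty$, put
$$I(f,(a_n))=\{z: |f^n(z)|\ge a_n\text{ for all }n\in\mathbb N\}.$$
By \cite[Theorem 1.2]{Ev}, this set contains a spider's web when $a_n=(n+m)/2$. Orbits in the right half-plane move like $n+O(1)$, so one might expect that rate to be attainable. It just fails to be. Let $E_0=1$, $E_{k+1}=e^{E_k}$ and $\log^*t=\min\{k\ge0:t\le E_k\}$.

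\begin{theorem}\label{rate}
For $f(z)=z+1+e^{-z}$, the following are equivalent:
\begin{itemize}
\item[(a)] $I(f,(a_n))$ contains a spider's web;
\item[(b)] $I(f,(a_n))$ contains a spider's web with rectifiable Jordan loops;
\item[(c)] the sequence $a_n-n+\log^*n$ is bounded above.
\end{itemize}
\end{theorem}

We call $f$ a \textit{lift} of an entire function $g$ if $e^{-f(z)}=g(e^{-z})$. Suppose that $0$ is an attracting fixed point of $g\in\B$. Then $g$ is of \textit{disjoint type} if $S(g)$ lies in the immediate basin of $0$. Evdoridou and Sixsmith \cite[Theorem 1.3 and the remark after Theorem 1.5]{ES} extended Evdoridou's theorem to lifts of such $g$ under two hypotheses: $g$ is of disjoint type, and $g$ has finite order or is a finite composition of finite-order functions in $\B$. Part (a) below needs no assumption on critical orbits, and part (b) needs none on growth.

\begin{theorem}\label{lifts}
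In each of the following cases $I(f)$ is a spider's web with Jordan loops.
\begin{itemize}
\item[(a)] $f(z)=z+\lambda+p(e^{-z})$, where $p$ is a non-constant polynomial with $p(0)=0$, and either $\re\lambda>0$ or $\lambda/2\pi i$ is a real irrational number of bounded type.
\item[(b)] $f$ is a lift of a disjoint-type function with an attracting fixed point at $0$.
\end{itemize}
\end{theorem}

Recently Rempe \cite{Re} showed that $A(\cosh)$ is a spider's web. He extended this to certain finite-order functions whose critical values are all fast escaping, assuming a separation property of the postcritical set and that no two dynamic rays land together. He asked whether $I(\cosh)$ and $A(\cosh)$ are path-connected, and whether the assumption on rays can be omitted \cite[Questions 4.1 and 4.3]{Re}. Both answers are positive. In fact neither assumption is needed, and one critical value may behave arbitrarily.

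\begin{theorem}\label{cosh}
Let $g$ be a transcendental entire function of finite order with no finite asymptotic values, finitely many critical values and bounded local degree. If all the critical values, with at most one exception, lie in $I(g)$, then $I(g)$ is a path-connected spider's web with Jordan loops. The same holds with $A(g)$ in place of $I(g)$ throughout.
\end{theorem}

Theorems \ref{lifts} and \ref{cosh} come from a single criterion. Call a non-empty closed set $Y\subset\C$ \textit{admissible} if $Y\cup\{\infty\}$ is a locally connected continuum. Examples are a finite union of curves tending to $\infty$, and a closed Jordan domain with such a curve attached.

\begin{theorem}\label{general}
Let $g\in\B$ and let $Y$ be admissible. Suppose that
\begin{itemize}
\item[(a)] each singular value outside the interior of $Y$ is isolated in $S(g)$ and is not an asymptotic value, and the local degrees of $g$ at its preimages are bounded;
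\item[(b)] there exists $d$ such that $g$ takes no value more than $d$ times in any one component of $g^{-1}(\C\setminus Y)$.
\end{itemize}
Then every bounded set is surrounded by a Jordan curve in
$$I(g)\cup\bigcup_{n\ge0}g^{-n}(Y).$$
If $g$ has finite order, then $I(g)$ can be replaced by $A(g)$.
\end{theorem}

Theorem \ref{general} is proved in Section 2. The idea of following subcurves under iteration comes from \cite{Ev}, and that of stopping an orbit when it reaches a prescribed closed set comes from \cite{ER,ES}. What we add is the estimate in Lemma \ref{low} and a proof of local connectivity. Sections 3 and 4, which are elementary, contain the proofs of Theorems \ref{main} and \ref{rate}. Theorem \ref{lifts} is proved in Section 5 and Theorem \ref{cosh} in Section 6.

\begin{remark}
The polynomial in Theorem \ref{lifts}(a) cannot be replaced by an arbitrary entire function. Take $f(z)=z+h(e^{-z})$ with $h(w)=(\sin w)/(3w)$, so that $\lambda=1/3$. This function is increasing on $\mathbb R$ and fixes the points $-\log k\pi$, $k\in\mathbb N$. Hence $(-\infty,-\log\pi]$ misses $I(f)$, which is therefore not a spider's web.

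Some condition on $\lambda$ is also needed, since all real orbits of $z+\lambda+e^{-z}$ are bounded when $\lambda<0$. We do not determine the full set of complex $\lambda$ for which the conclusion holds.
\end{remark}

\begin{remark}
Two exceptional critical values cannot be allowed in Theorem \ref{cosh}, because $\frac12\cosh z$ has an unbounded attracting basin. Asymptotic values cannot be allowed either, by \cite[Theorem 1.4]{Si}.
\end{remark}

\section{Results on spiders' webs}

By \cite[Theorem 1.5]{Si} (see also \cite[\S3]{Re}), $I(f)$, respectively $A(f)$, is a spider's web as soon as it separates a point of $J(f)$ from $\infty$. So to show that one of these sets is a spider's web with Jordan loops, it is enough to find Jordan curves in it around arbitrarily large discs.

We need three classical facts; see \cite[Chapters I and VI]{Wh} and \cite[\S61]{Ku}. A set has \textit{property S} if, for each $\varepsilon>0$, it is a finite union of connected sets of spherical diameter less than $\varepsilon$.
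\begin{itemize}
\item[(T1)] A continuum with property S is locally connected.
\item[(T2)] The complementary components of a non-degenerate locally connected continuum in $\hat\C$ are simply connected, have property S and have locally connected boundaries. For each $\varepsilon>0$, only finitely many of them have spherical diameter greater than $\varepsilon$.
\item[(T3)] A locally connected continuum that separates two points of $\hat\C$ contains a Jordan curve that separates them.
\end{itemize}

\begin{lemma}\label{adm}
Finite unions of admissible sets, and preimages of admissible sets under non-constant entire functions, are admissible.
\end{lemma}
\begin{proof}
The first assertion follows from the fact that a connected finite union of locally connected continua is locally connected.

A continuum cannot fail to be locally connected at just one point. So a non-empty closed set $Y$ is admissible exactly when it is locally connected and has no bounded component. Local connectivity passes to $g^{-1}(Y)$ because $g$ is locally a power map. A bounded component of $g^{-1}(Y)$ would be compact and relatively open. Its image would be compact and relatively open in $Y$, which is impossible.
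\end{proof}

\begin{lemma}\label{jordan}
Let $U$ be a bounded domain. Suppose that for each $\varepsilon>0$ there are finitely many connected subsets of $U$, of diameter less than $\varepsilon$, whose union meets every curve in $U$ of diameter at least $\varepsilon$. Then $\partial U$ contains a Jordan curve that surrounds $U$.
\end{lemma}
\begin{proof}
For small $\varepsilon$, every point of $U$ lies on a curve in $U$ of diameter exactly $\varepsilon$. Attach to each of the given sets all such curves that meet it. This expresses $U$ as a finite union of connected sets of diameter at most $3\varepsilon$. So $\overline U$ is locally connected, by (T1).

By (T2), the boundary of the unbounded component of $\C\setminus\overline U$ is a locally connected continuum. It lies in $\partial U$ and separates $U$ from $\infty$, so (T3) applies.
\end{proof}

For the rest of this section $g$ and $Y$ are as in Theorem \ref{general}. After conjugating by a translation, we may assume that $g(0)\in Y$. Take $R_0>1$ with $S(g)\cup\{g(0)\}\subset D(0,R_0)$, and a curve $\eta\subset Y$ tending to $\infty$.

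If $g$ has finite order, we choose $\eta$ with more care. Add to $Y$ a preimage curve of a tail of $\eta$, and call this new curve $\eta$. This affects neither the hypotheses nor the set $\bigcup_{n\ge0} g^{-n}(Y)$. Now $g\to\infty$ along $\eta$. The tracts of a finite-order function in $\B$ have bounded slope \cite[Theorem 5.6]{RRRS}, which gives
\begin{equation}\label{slope}
|\arg w|=O(\log|w|)\quad\text{along }\eta.
\end{equation}

In either case, fix $R\ge e^{8\pi}R_0$ so large that $\eta$ meets $D(0,R)$. Discard the part of $\eta$ before its last visit to the circle $|w|=R$.

For a compact curve $\gamma$ in $\C\setminus\{0\}$, let $\|\gamma\|$ be the diameter of a lift of $\gamma$ under $\exp$. For a closed set $K$, let $\|\gamma\|_K$ be the diameter of the part of this lift that lies over $K$. If $\|\gamma\|\ge L>C\ge\|\gamma\|_K$, then $\gamma$ has a subcurve $\gamma'$ such that
\begin{equation}\label{trim}
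\|\gamma'\|\ge (L-C)/2\quad\text{and }\gamma'\text{ misses }K,\text{ except perhaps at one end.}
\end{equation}
Indeed, if $\gamma$ meets $K$, then some point of the lift is at distance at least $(L-C)/2$ from the part over $K$. We follow the curve from that point until it first reaches $K$.

The first of our three estimates is standard; compare \cite[Lemma 3.1]{RRRS}.

\begin{lemma}\label{exp}
If $|g|\ge r\ge R$ on $\gamma$, then
$$\|g\circ\gamma\|\ge\frac{\log(r/R_0)}{4\pi}\|\gamma\|\ge2\|\gamma\|
\quad\text{and}\quad
\|\gamma\|\le8\pi\log(1+\|g\circ\gamma\|)+4\pi .$$
\end{lemma}
\begin{proof}
By \cite[Lemma 1]{EL}, a lift of $\gamma$ is the image of a lift of $g\circ\gamma$ under a holomorphic map $\Psi$ on $\{\re\zeta>\log R_0\}$ with
$$|\Psi'(\zeta)|\le\frac{4\pi}{\re\zeta-\log R_0}.$$
Integration along segments gives the first estimate. For the second, join two points $\zeta,\zeta'$ at distance $s$ by the polygon with vertices $\zeta$, $\zeta+s$, $\zeta'+s$, $\zeta'$.
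\end{proof}

\begin{lemma}\label{wind}
There is a non-decreasing function $C(r)$, $r\ge R$, such that $\|\sigma\|_{\overline{D(0,r)}}\le C(r)$ for every curve $\sigma$ in $\{|w|\ge R\}\setminus Y$. If $g$ has finite order, then $C(r)\le c\log r$ for some constant $c>0$.
\end{lemma}
\begin{proof}
Let $\tilde\eta$ be a lift of $\eta$. Let $T(r)$ be the maximum of $|\im\zeta|$ over the points of $\tilde\eta$ with $\re\zeta\le\log r$. Suppose that two points of the strip $\log R\le\re\zeta\le\log r$ have imaginary parts that differ by more than $2T(r)+2\pi$. Then some translate $\tilde\eta+2\pi ik$ separates them in the half-plane $\re\zeta\ge\log R$, so they do not lie on one lift of $\sigma$. Thus we can take $C(r)=2T(r)+2\pi+\log r$. The last assertion follows from \eqref{slope}.
\end{proof}

\begin{lemma}\label{low}
There exist $\rho,C_0>0$ such that $\|\gamma\|_{\{|g|\le R\}}\le C_0$ whenever $\gamma$ lies in $\{|z|\ge\rho\}$ and $g\circ\gamma$ misses $Y$.
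\end{lemma}
\begin{proof}
For $v\notin\operatorname{int}Y$, choose a disc $D_v$ centred at $v$ such that $\overline{D_v}\setminus\{v\}$ contains no singular value. Let $D_v'$ be the concentric disc of half the radius. By hypothesis (a), each component $V$ of $g^{-1}(D_v)$ is bounded and simply connected. On it $g=v+\varphi^k$, where $\varphi$ is a conformal map onto a disc centred at $0$ and $k$ is bounded in terms of $v$. So the hyperbolic diameter of $V'=V\cap g^{-1}(D'_v)$ in $V$ is bounded in terms of $v$. If $0\notin V$, then the hyperbolic density of $V$ is at least $1/(2|z|)$. Hence
\begin{equation}\label{koebe}
\operatorname{diam}\log V'\le C_v\quad\text{if }0\notin V.
\end{equation}

Let $\Omega$ be a component of $\C\setminus Y$ that meets $\overline{D(0,R)}$, and let $W$ be a component of $g^{-1}(\Omega)$. Both are simply connected, and $0\notin W$. By the hypotheses, $g:W\to\Omega$ is a proper map of degree at most $d$, branched over finitely many points. So the preimage in $W$ of a connected set $Q\subset\Omega$ has at most $d$ components, each of which is mapped onto $Q$.

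We claim that there are a number $q$ and a finite family of discs $D_v'$, both independent of $\Omega$, and a set $B$ with $\Omega\cap\overline{D(0,R)}\subset B\subset\Omega$, such that
\begin{itemize}
\item[(i)] $B$ is a union of at most $q$ connected sets, each lying in a disc of the family;
\item[(ii)] $W\cap g^{-1}(B)$ is connected, for each $W$.
\end{itemize}
To see this, cover $\overline{D(0,R+1)}\setminus\operatorname{int}Y$ by finitely many discs $D_v'$, and let $\delta<1$ be a Lebesgue number of this cover. By (T2), all but finitely many $\Omega$ have diameter less than $\delta$. For these we take $B=\Omega$.

For each remaining $\Omega$, use property S to cover $\Omega\cap\overline{D(0,R)}$ by finitely many connected sets $Q_i\subset\Omega$ that meet $\overline{D(0,R)}$ and have diameter less than $\delta$. Choose a closed Jordan domain $\Delta\subset\Omega$ that meets every $Q_i$ and whose interior contains $S(g)\cap\Omega$. Put $B=\Delta\cup\bigcup Q_i$. Since $\Delta$ has property S, condition (i) holds after we add finitely many discs to the family. The set $W\cap g^{-1}(\Delta)$ is connected, because $\Delta$ contains all the branch values. Each component of $W\cap g^{-1}(Q_i)$ meets it, and this gives (ii).

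Thus $W\cap g^{-1}(B)$ is a connected union of at most $qd$ connected pieces, each contained in some $V'$. Let $C_1$ be the largest $C_v$ in the family. The finitely many relevant domains $V$ that contain $0$ lie in a disc $D(0,\rho_1)$. Put $C_0=qdC_1$ and $\rho=\rho_1e^{C_0+1}$.

If $W\cap g^{-1}(B)$ contains a point of modulus at least $\rho$, then \eqref{koebe} shows that none of the pieces meets $D(0,\rho_1)$. So a branch of the logarithm on $W$ maps their union to a set of diameter at most $C_0$. The lemma follows, since $\gamma$ lies in a single component of $g^{-1}(\C\setminus Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $L_0>C_0$ so large that
\begin{equation}\label{Lbig}
\exp\Big(\frac{L-C_0-8\pi}{16\pi}\Big)-1\ge3e^{L/60}\quad\text{and}\quad e^{L/60}\ge L+1,\quad\text{for }L\ge L_0.
\end{equation}
Increasing $L_0$ if necessary, we can choose $L_n\ge L_0$ and $r_n\ge2\max\{R,\rho\}$, with $r_n\to\infty$, such that
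\begin{equation}\label{seq}
L_{n+1}\le e^{L_n/60},\qquad C(r_n)\le L_n,\qquad L_n=o(2^n\log r_n).
\end{equation}
In general, we take $L_n=L_0+n$ and let $r_n$ grow slowly. If $g$ has finite order, we take $L_{n+1}=e^{L_n/60}$ and $r_n=e^{L_n/c}$ instead. Put $Y_n=\bigcup_{j=1}^ng^{-j}(Y)$.

\smallskip
\textit{Step 1. Every curve $\gamma$ in $\{|z|\ge\rho\}$ with $\|\gamma\|\ge L_n$ contains a point $z$ such that, for each $k\ge1$, either $|g^k(z)|\ge r_{n+k}$ or $z\in Y_k$.}

This is clear if $g\circ\gamma$ meets $Y$, so suppose that it does not. By Lemma \ref{low} and \eqref{trim}, there is a subcurve $\gamma'$ on which $|g|\ge R$, with $\|\gamma'\|\ge(L_n-C_0)/2$. Lemma \ref{exp}, \eqref{Lbig} and \eqref{seq} give $\|g\circ\gamma'\|\ge3L_{n+1}$. By Lemma \ref{wind} and \eqref{trim}, there is a further subcurve $\gamma''$ on which $|g|\ge r_{n+1}$, with $\|g\circ\gamma''\|\ge L_{n+1}$.

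Now repeat the argument with $g\circ\gamma''$. If the process stops, it does so at a point with the required property. Otherwise it gives nested compact parameter intervals, and we take a point in their intersection.

\smallskip
\textit{Step 2. The domain $U$.}

Let $O_0=D(0,T)$, where $T\ge\rho$ is arbitrary. For $n\ge1$ the circle $|w|=r_n$ meets $\eta$, so its union with $Y$ is admissible. Hence $Z_n=Y_n\cup\{|g^n|=r_n\}$ is admissible, by Lemma \ref{adm}. Let $O_n$ be the union of those components of $\C\setminus Z_n$ that meet $\{|g^n|\le r_n/2\}$. Then
\begin{equation}\label{On}
\{|g^n|\le r_n/2\}\setminus Y_n\subset O_n\subset\{|g^n|<r_n\}\setminus Y_n .
\end{equation}
Let $U$ be the component of the open set $O=\bigcup_{n\ge0}O_n$ that contains $O_0$. If $U$ were unbounded, it would contain a curve outside $O_0$ with $\|\gamma\|\ge L_0$. Step 1 would then give a point of this curve outside $O$. So $U$ is bounded.

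\smallskip
\textit{Step 3. For each $\varepsilon>0$ there exists $N$ such that every curve in $U$ of diameter at least $\varepsilon$ meets $O_0\cup\dots\cup O_N$.}

Suppose that such a curve $\gamma$ misses these sets. Then it lies in $\bigcup_{m>N}O_m$, so it misses $Y_N$. By \eqref{On}, $|g^k|>r_k/2\ge\max\{R,\rho\}$ on $\gamma$ for $1\le k\le N$. Also $\|\gamma\|\ge\varepsilon'$, where $\varepsilon'=\varepsilon/\sup_U|z|$. Hence, by Lemma \ref{exp} and \eqref{seq},
$$\|g^N\circ\gamma\|\ge2^{N-1}\varepsilon'\,\frac{\log(r_N/2R_0)}{4\pi}\ge L_N,$$
provided that $N$ is large in terms of $\varepsilon$. Applying Step 1 to $g^N\circ\gamma$, we find a point of $\gamma$ that lies in no $O_m$ with $m>N$. This is a contradiction.

\smallskip
\textit{Step 4. The domain $U$ satisfies the hypothesis of Lemma \ref{jordan}.}

Let $\gamma\subset U$ have diameter at least $\varepsilon$, and let $n\le N$ be least such that $\gamma$ meets $O_n$. Suppose that $n\ge1$, and let $G\subset U$ be a component of $O_n$ that meets $\gamma$. Since $\gamma\subset\bigcup_{m\ge n}O_m$, the curve misses $Y_n$. So either $\gamma\subset G$, or $\overline G$ contains a point where $|g^n|=r_n$ as well as one where $|g^n|\le r_n/2$.

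As $g^n$ is uniformly continuous on $\overline U$, in both cases the diameter of $G$ has a positive lower bound that is independent of $\gamma$. By (T2), applied to $Z_1,\dots,Z_N$ with $\infty$ added, there are only finitely many possible $G$, and each has property S. Dividing these domains and $O_0$ into small connected sets completes the step.

\smallskip
By Lemma \ref{jordan}, there is a Jordan curve in $\C\setminus O$ that surrounds $D(0,T)$. By \eqref{On}, each point $z$ of this curve either lies in some $Y_n$ or satisfies $|g^n(z)|>r_n/2$ for all $n\ge1$. In the second case $z\in I(g)$.

Finally, let $g$ have finite order. If $s$ is a sufficiently large constant, then $\exp(t^s/60)\ge M(t)^s$ for all large $t$, say for $t\ge t_0$. So, for large $L_0$, induction gives $r_n/2\ge L_n\ge M^n(t_0)^s$. In the second case we therefore have $z\in A(g)$.
\end{proof}

\section{Preliminary lemmas}

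In Sections 3 and 4, $f(z)=z+1+e^{-z}$. Note that $f(z+2\pi i)=f(z)+2\pi i$. Put
$$H=\{z:\re z\ge1\}\cup\{z:\im z\in2\pi\mathbb Z\}.$$

\begin{lemma}\label{H}
We have $f(H)\subset H$. Moreover, for $j\ge0$,
\begin{itemize}
\item[(1)] $|f^j(\zeta)-\zeta-j|\le1$ if $\re\zeta\ge1$;
\item[(2)] $|f^j(\zeta)|\ge\max\{j,|\zeta|-1\}$ if $\zeta\in H$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\re\zeta\ge1$, then $\re f^j(\zeta)\ge1+j/2$. Since $\sum_{j\ge0}e^{-1-j/2}<1$, we obtain (1), and (2) follows for these points. On the lines in $H$, the function $f$ preserves imaginary parts, and $f(x)\ge\max\{2,x+1,|x|\}$ for real $x$. This gives (2) there too.
\end{proof}

For large $x>0$, put $x_0=x$ and $x_{j+1}=f(-x_j)=e^{x_j}-x_j+1$. Let $X(x,N)$ be the set of points $z$ such that, for each $j$ with $0\le j\le N$,
\begin{equation}\label{X}
f^j(z)\in H\quad\text{or}\quad|\re f^j(z)+x_j|\le1.
\end{equation}
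Let $X(x)=\bigcap_NX(x,N)$. All these sets are closed, are invariant under translation by $2\pi i$, and contain $H$.

A \textit{bridge at $x$} is a path of length at most $20$ from $-x$ to $-x+2\pi i$. Given a bridge $\gamma$ at $x$, we define a closed path $P(x,\gamma)$ as follows. Put $m=\lceil x/2\pi\rceil$. Start at $x$ and go clockwise round the rectangle with vertices $\pm x\pm2\pi im$, but replace the left side by $2m$ translates of $\gamma$. The other three sides lie in $H$. As $x\to\infty$,
\begin{equation}\label{P}
\begin{gathered}
x-20\le|\zeta|\le\sqrt2\,x+O(1)\quad\text{on }P(x,\gamma),\\
\operatorname{length}P(x,\gamma)\le(6+20/\pi)x+O(1).
\end{gathered}
\end{equation}

\begin{lemma}\label{bridge}
For all sufficiently large $x$, the set $X(x)$ contains a bridge at $x$.
\end{lemma}
\begin{proof}
We show by induction on $N$ that $X(x,N)$ contains a bridge at $x$, for all $x\ge x_*$. Here $x_*$ does not depend on $N$. The lemma then follows from the Arzel\`a--Ascoli theorem. For $N=0$ the vertical segment will do.

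Let $\gamma'$ be a bridge at $x_1$ in $X(x_1,N)$. Let $P$ be the path $P(x_1,\gamma')$ with its last segment, from $x_1+2\pi i$ to $x_1$, removed. Then $P\subset X(x_1,N)$. Let $\sigma$ be the continuous branch of $-\log P$ that starts on the real axis. Since $x_1\sim e^x$, it follows from \eqref{P} that, for large $x$, the path $\sigma$ has length at most $13$ and lies in
$$\{\zeta:|\re\zeta+x|\le1/2,\ -1\le\im\zeta\le2\pi+1\}.$$
It runs from $-\log x_1$ to $2\pi i-\log(x_1+2\pi i)$.

On the rectangle $Q=\{|\re z+x|\le1,\ |\im z|\le3\pi\}$, put
$$\Phi(z)=z-\log\big(1+(z+1)e^z\big),\quad\text{so that}\quad e^{-\Phi}=f.$$
Both $\Phi(z)-z$ and $\Phi'(z)-1$ tend to $0$ uniformly on $Q$ as $x\to\infty$. So, for large $x$, the map $\Phi$ is univalent on $Q$ and $\Phi(Q)\supset\sigma$. The ends of $\sigma$ are $\Phi(-x)$ and $\Phi(-x+2\pi i)$. Hence $\gamma=\Phi^{-1}\circ\sigma$ is a bridge at $x$. As $\gamma\subset Q$ and $f\circ\gamma=P$, we have $\gamma\subset X(x,N+1)$.
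\end{proof}

\section{Proof of Theorem \ref{rate}}

The idea is that every loop contains a point which returns to the line $\re z=1$ at time $k$, at a height comparable to a tower of $k$ exponentials. That point has lost $k$ steps, and its height hides this loss only for a tower of $k$ exponentials of time.

\begin{proof}[Proof of Theorem \ref{rate}]
Clearly (b) implies (a).

Suppose that (a) holds. Take a bounded simply connected domain $G$ that contains $1$ and the fixed point $\pi i$, with $\partial G\subset I(f,(a_n))$. If $t$ is large and $|z|\le t/2$, then $|f(z)|\le e^t/2$. So there exists $m$ such that $|f^k|\le E_{k+m}$ on $\overline G$ for all $k\ge0$.

Let $n$ be large, and put $k=\log^*n-m-2$. Then $0\le k\le n/2$ and $E_{k+m}<\log n$. The harmonic function $\re f^k$ vanishes at $\pi i$ and is at least $1$ at the point $1$. Since $\partial G$ is connected, the maximum principle gives $z\in\partial G$ with $f^k(z)=1+iy$, where $y$ is real and $|y|<\log n$. By Lemma \ref{H}(1),
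$$a_n\le|f^n(z)|\le|n-k+1+iy|+1\le n-k+3=n-\log^*n+m+5.$$
This proves (c).

Now suppose that (c) holds, say $a_n\le n-\log^*n+C$ for all $n$, with $C\in\mathbb N$. Let $x\ge12E_C$ be large. Since $x_{k+1}\ge e^{x_k/2}$, we have $x_k\ge12E_{k+C}$ for all $k$. We claim that
\begin{equation}\label{incl}
X(x)\cap\{z:x/4\le|z|\le4x\}\subset I(f,(a_n)).
\end{equation}
Let $z$ belong to the left-hand side. If none of $z,\dots,f^{k-1}(z)$ lies in $H$, then
\begin{equation}\label{size}
x_k/4\le|f^k(z)|\le4x_k.
\end{equation}
This follows by induction on $k$. Indeed, by \eqref{X}, the modulus of $f^k(z)-f^{k-1}(z)-1$ lies between $e^{x_{k-1}-1}$ and $e^{x_{k-1}+1}$, while $x_k\sim e^{x_{k-1}}$.

Given $n$, let $k$ be the smaller of $n$ and the first time at which the orbit of $z$ enters $H$. By \eqref{size} and Lemma \ref{H}(2),
$$|f^n(z)|\ge\max\{n-k,\ x_k/4-1\}\ge\max\{n-k,\ 2E_{k+C}\}.$$
If $\log^*n\ge k+C$, then $a_n\le n-k$. Otherwise $n\le E_{k+C}$, and $a_n\le n+C\le2E_{k+C}$. This proves \eqref{incl}.

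Let $\gamma$ be the bridge from Lemma \ref{bridge}. The closed rectifiable path $P(x,\gamma)$ lies in the left-hand side of \eqref{incl} and winds once round $0$. By (T3), it contains a Jordan curve surrounding $D(0,x/4)$. This curve has finite one-dimensional Hausdorff measure, so it is rectifiable.

Letting $x\to\infty$ along a rapidly increasing sequence, we obtain nested loops in $I(f,(a_n))$. By \eqref{incl}, this set also contains a half-line $[t,\infty)$, which joins all but finitely many of the loops. So (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rate}, $I(f)$ contains rectifiable Jordan curves around arbitrarily large discs. The set $F(f)$ is an unbounded domain contained in $I(f)$. The set $J(f)$ is a union of curves tending to $\infty$, each of which lies in $A(f)$ apart perhaps from its finite endpoint \cite[Theorem 1.3 and \S4]{RRS}. So every point of $I(f)$ lies in an unbounded path-connected subset of $I(f)$. Any two such subsets meet a common loop, and hence $I(f)$ is path-connected.
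\end{proof}

\section{Lifts}

Write $\Pi(z)=e^{-z}$. The next lemma transfers Theorem \ref{general} from a function to its lifts.

\begin{lemma}\label{transfer}
Let $f$ be a lift of $g$, and let $g$ and $Y$ satisfy the hypotheses of Theorem \ref{general}. If $0\in\operatorname{int}Y$ and $\Pi^{-1}(Y)\subset I(f)$, then $I(f)$ is a spider's web with Jordan loops.
\end{lemma}
\begin{proof}
Given $T>0$, let $\Gamma$ be a Jordan curve from Theorem \ref{general} that surrounds $\overline{D(0,e^T)}$. Since $\Pi\circ f=g\circ\Pi$, the periodic curve $\Pi^{-1}(\Gamma)$ lies in $I(f)$. It also lies in $\{\re z<-T\}$.

Take $t>T$ so large that the circle $|w|=e^{-t}$ lies in $Y$. Take an arc in $Y\setminus\{0\}$ from this circle to $\Gamma$, and choose one lift of it in $\{\im z>T\}$ and another in $\{\im z<-T\}$. Join their ends along the line $\re z=t$ and along $\Pi^{-1}(\Gamma)$. This gives a closed curve in $I(f)$ that misses $D(0,T)$ and winds once round it. Now apply (T3).
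\end{proof}

\begin{proof}[Proof of Theorem \ref{lifts}]
In each case we construct a set $Y$ as in Lemma \ref{transfer}. Note that if $g^n(\Pi(z))\to0$, then $\re f^n(z)\to+\infty$.

(a) Here $g(w)=we^{-\lambda-p(w)}$. This function has finitely many critical points, and $0$ is both its only zero and its only finite asymptotic value. So every admissible $Y$ with $0\in\operatorname{int}Y$ satisfies the hypotheses of Theorem \ref{general}. For hypothesis (b), recall that a connected branched covering of a simply connected domain with $\nu<\infty$ critical points, counted with multiplicity, has degree at most $\nu+1$.

Let $\beta:[0,1]\to\C$ be an arc ending at $0$ such that $\beta((0,1))$ contains no singular value. As $t\to1$, each lift of $\beta|_{(0,1)}$ under $g$ tends either to $0$ or to $\infty$. Since $g$ is injective near $0$, only one lift tends to $0$.

Suppose that $\re\lambda>0$, and let $U$ be the immediate basin of $0$. The map $g:U\to U$ is onto, because it is a branched covering over $U\setminus\{0\}$ and fixes $0$. It is not an automorphism, because $|g'(0)|<1$. So some non-singular value has two preimages in $U$. Let $\beta$ be an arc in $U$ starting at this value. One of the two corresponding lifts is a curve in $U$ that tends to $\infty$. Let $Y$ be the union of this curve, a small closed disc about $0$, and a path in $U$ that joins them.

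Now suppose that $\lambda/2\pi i$ is of bounded type. By Zakeri's theorem on maps of the form $Pe^Q$, with $P$ and $Q$ polynomials \cite{Za}, the Siegel disc $\Delta$ at $0$ is bounded by a quasicircle in $\C$ that contains a critical point $w_0$. Let $\beta$ run from $g(w_0)$ to $0$ within $\Delta\cup\{g(w_0)\}$. At least two lifts of $\beta$ start at $w_0$, so one of them tends to $\infty$. Let $Y$ be the union of this lift with $\overline\Delta$. Then $g(Y)\subset\overline\Delta$.

On $\overline\Delta$ the map $g$ is topologically conjugate to an irrational rotation. Hence, on the closed set $\Pi^{-1}(\overline\Delta)$, the map $f$ is topologically conjugate to a non-trivial translation of a closed half-plane. It follows that $\Pi^{-1}(Y)\subset I(f)$.

(b) The basin $U$ of $0$ is simply connected and is equal to $F(g)$; see \cite[Remark 2 after Theorem 1.3]{RRS}. Take a closed Jordan domain $\Delta\subset U$ whose interior contains $S(g)\cup\{0\}$. The components of $g^{-1}(\partial\Delta)$ are curves in $U$ that tend to $\infty$ at both ends. Let $Y$ be the union of $\Delta$, one of these curves, and a path in $U$ that joins them. Hypothesis (a) of Theorem \ref{general} is then vacuous, and hypothesis (b) holds with $d=1$.
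\end{proof}

\section{Rempe's web}

We use the following result of Rempe, Rippon and Stallard \cite[Theorem 1.2]{RRS}, which builds on \cite{RRRS}. If $g\in\B$ has finite order and $z\in I(g)$, then $z$ is joined to $\infty$ by a simple curve $\gamma$ with $\gamma\setminus\{z\}\subset A(g)$.

\begin{proof}[Proof of Theorem \ref{cosh}]
Let $E$ be $I(g)$ or $A(g)$, as appropriate. By the result just quoted, every point of $E$ is joined to $\infty$ by a curve in $E$. Choose such a curve for one arbitrary point of $E$ and for each critical value in $E$. Let $Y$ be their union. This set is admissible, and hypothesis (a) of Theorem \ref{general} holds by assumption.

Each component $\Omega$ of $\C\setminus Y$ is simply connected and contains at most one singular value, which is not an asymptotic value. So on each component of $g^{-1}(\Omega)$ the map $g$ is conformally equivalent to $z\mapsto z^k$ on the unit disc, where $k$ is a local degree of $g$. This gives hypothesis (b).

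Since $E$ is completely invariant and contains both $A(g)$ and $Y$, Theorem \ref{general} gives Jordan curves in $E$ around arbitrarily large discs. Any two curves to $\infty$ in $E$ meet one of these loops. Hence $E$ is a path-connected spider's web with Jordan loops.
\end{proof}

The critical values $\pm1$ of $\cosh$ are fast escaping, so $I(\cosh)$ and $A(\cosh)$ are path-connected. More generally, if $g(z)=ae^z+be^{-z}$ with $ab\ne0$, then a single escaping critical value is enough to make $I(g)$ a path-connected spider's web.

\end{document}
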